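\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnumthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\title{Boolean Permutations and the Lehmer Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Tenner's theorem that the principal order ideal of a permutation in the Bruhat order is boolean exactly when the permutation avoids $321$ and $3412$. Both properties are shown to fail precisely when the Lehmer code has entries $c_j>0$ and $c_i>j-i$ for some $i<j$. The enumeration of boolean permutations, in total and by length, is read off from the same condition.
\end{abstract}

\maketitle

\section{Introduction}

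This paper concerns the permutations whose principal order ideals in the Bruhat order are boolean posets. Tenner showed in \cite{patt-bru} (Theorem~5.3 in the version of April 2006) that they are characterized by avoiding $321$ and $3412$. The purpose here is to derive that theorem from a count of entries in one-line notation.

A principal order ideal is easily seen to be boolean if and only if a reduced decomposition of its top element repeats no letter. The substance of the theorem is the passage from repeated letters to patterns, and this has been carried out in several ways. The original argument appeals to the characterization of vexillary permutations in \cite{rdpp}. In \cite{repetition}, Tenner compares the number of repeated letters with the number of occurrences of the two patterns, by induction on the size of the permutation. Gao and H\"anni treat all Weyl groups in \cite{gao}, removing one simple reflection at a time and following the patterns through each removal. Both inductions need a lemma describing which letters occur in the reduced decompositions of an element. Recently, Tenner and Vatter showed in \cite{cyclomatic} that the number of repeated letters is the cyclomatic number of the inversion graph. They recover the theorem by combining this with the classification of induced cycles in inversion graphs. Each of these three later papers proves considerably more than the boolean characterization.

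For the characterization itself, it is enough to inspect the single reduced decomposition given by the Lehmer code $(c_1,\ldots,c_n)$. This word is a concatenation of intervals, and it repeats a letter exactly when $c_j>0$ and $c_i>j-i$ for some $i<j$. Counting the positions between $i$ and $j$ converts these inequalities into a pattern, and the same count converts either pattern back into the inequalities. Thus patterns are only ever examined in the given permutation. No braid moves, no separate lemma on the letters that occur, and no facts about graphs are needed.

The closest antecedent is \cite{repetition}, whose inductive step splits off one decreasing run of letters. The recursion that counts boolean permutations in \cite{patt-bru} is similar. Distinguished reduced decompositions of boolean permutations also appear in \cite{runs} and \cite{hardt}, which take Tenner's theorem as known. Propositions~\ref{code word} and~\ref{distinct letters} below are not new, and are proved for completeness. The contribution of this paper is the argument for Theorem~\ref{boolean thm}.

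Section~\ref{defs section} fixes notation and recalls the Lehmer code. Section~\ref{bruhat section} contains what is needed about the Bruhat order. Section~\ref{boolean section} proves the characterization, and then obtains the known enumerations as Corollaries~\ref{total} and~\ref{by length}. Only the symmetric group is considered.

\section{Definitions and background}\label{defs section}

Write $[n]=\{1,\ldots,n\}$, and identify a permutation $w\in\mathfrak{S}_n$ with its list of \emph{entries} $w(1)\cdots w(n)$. For $k\in[n-1]$, the \emph{simple reflection} $s_k$ is the transposition of $k$ and $k+1$. Multiplying on the right by $s_k$ exchanges the entries in positions $k$ and $k+1$.

\begin{defn}
A \emph{reduced decomposition} of $w$ is a shortest word $k_1\cdots k_\ell$ for which $w=s_{k_1}\cdots s_{k_\ell}$. Its number of letters is the \emph{length} $\ell(w)$.
\end{defn}

The length of $w$ equals its number of \emph{inversions}, which are the pairs $i<j$ with $w(i)>w(j)$ (see \cite[Proposition~1.5.2]{bjornerbrenti}).

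\begin{defn}
An \emph{occurrence} of a pattern $\pi\in\mathfrak{S}_m$ in $w$ is a subsequence of $m$ entries of $w$ having the same relative order as $\pi$. If there is none, then $w$ \emph{avoids} $\pi$.
\end{defn}

\begin{defn}
The \emph{Lehmer code} of $w\in\mathfrak{S}_n$ is $(c_1,\ldots,c_n)$, where
\[
c_i=\#\{j>i : w(j)<w(i)\}.
\]
The \emph{code intervals} of $w$ are the sets
\[
I_i=\{i,i+1,\ldots,i+c_i-1\}\subseteq[n-1],
\]
with $I_i=\emptyset$ when $c_i=0$. The \emph{code word} of $w$ lists $I_1$ in decreasing order, then $I_2$ in decreasing order, and so on.
\end{defn}

The next fact is classical; see, for example, \cite{manivel}.

\begin{prop}\label{code word}
The code word of $w$ is a reduced decomposition of $w$.
\end{prop}

\begin{proof}
Starting from the identity, move $w(1),w(2),\ldots$ into place in turn, keeping the unplaced values in increasing order. When the turn of $w(i)$ comes, exactly $c_i$ unplaced values are smaller than it, so it stands in position $i+c_i$. Right multiplication by $s_{i+c_i-1}\cdots s_i$ slides it to position $i$. Hence the code word has product $w$. It has $\sum_i c_i=\ell(w)$ letters.
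\end{proof}

\begin{example}
The permutations $321$, $3412$, and $314625$ have codes $(2,1,0)$, $(2,2,0,0)$, and $(2,0,1,2,0,0)$. Their code words are $21\cdot2$, $21\cdot32$, and $21\cdot3\cdot54$.
\end{example}

\section{Bruhat order}\label{bruhat section}

\begin{defn}
The \emph{Bruhat order} on $\mathfrak{S}_n$ is the partial order in which $w$ covers $v$ when $wv^{-1}$ is a transposition and $\ell(w)=\ell(v)+1$. The \emph{principal order ideal} of $w$ is $B(w)=\{v : v\le w\}$.
\end{defn}

The poset $B(w)$ is graded by length, with the identity as its minimum. One textbook result about it will be used \cite[Theorem~2.2.2]{bjornerbrenti}.

\begin{unnumthm}[Subword property]
Fix any reduced decomposition of $w$. Then $v\le w$ if and only if one of its subwords is a reduced decomposition of $v$.
\end{unnumthm}

In particular, the atoms of $B(w)$ are the $s_k$ for which $k$ appears in the fixed reduced decomposition.

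\begin{defn}
The permutation $w$ is \emph{boolean} if $B(w)$ is isomorphic to the poset of all subsets of a finite set, ordered by inclusion.
\end{defn}

The following criterion is from \cite{patt-bru}. The count of atoms in its proof is as in \cite[Proposition~3.1]{gao}.

\begin{prop}\label{distinct letters}
Fix any reduced decomposition of $w$. Then $w$ is boolean if and only if the letters of this word are distinct.
\end{prop}

\begin{proof}
A boolean poset of rank $\ell(w)$ has $\ell(w)$ atoms. So if $w$ is boolean, then the $\ell(w)$ letters are distinct.

Conversely, suppose that the letters are distinct. For each set $A$ of these letters, let $w_A$ be the product of the subword they form. Compute this product from left to right. Until $s_k$ is applied, the first $k$ positions hold the values in $[k]$, so applying $s_k$ adds an inversion. Every subword is therefore reduced. By the subword property, $B(w)$ consists of the elements $w_A$, and $A\subseteq A'$ implies $w_A\le w_{A'}$. The reverse implication holds because $A=\{k : s_k\le w_A\}$. Thus $A\mapsto w_A$ is an isomorphism of posets.
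\end{proof}

\section{Boolean principal order ideals}\label{boolean section}

\begin{thm}[Tenner]\label{boolean thm}
For every $w\in\mathfrak{S}_n$, being boolean is equivalent to avoiding both $321$ and $3412$.
\end{thm}

\begin{proof}
By Propositions~\ref{code word} and~\ref{distinct letters}, $w$ fails to be boolean exactly when two of its code intervals meet; that is, when
\begin{equation}\label{overlap}
c_j>0 \quad\text{and}\quad c_i>j-i \qquad\text{for some } i<j.
\end{equation}

Suppose that \eqref{overlap} holds. If $w(j)<w(i)$, then, since $c_j>0$, these two entries begin an occurrence of $321$. Now let $w(j)>w(i)$. At least $j-i+1$ entries to the right of $w(i)$ are smaller than $w(i)$, and only $j-i-1$ positions lie strictly between $i$ and $j$. So two of these entries come after $w(j)$. With $w(i)$ and $w(j)$ they form an occurrence of $3412$ or of $3421$, and the latter contains $321$.

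Conversely, take an occurrence of $321$ or $3412$, with first position $i$ and last two positions $p<q$. In both patterns, the second entry exceeds the last, and the first entry exceeds the last two. Hence there is a least $j>i$ with $w(j)>w(q)$, and it satisfies $j\le p<q$. In particular, $c_j>0$. The $j-i-1$ entries strictly between positions $i$ and $j$ are smaller than $w(q)$, and so smaller than $w(i)$. Counting them together with $w(p)$ and $w(q)$ gives $c_i\ge j-i+1$, so \eqref{overlap} holds.
\end{proof}

The proof also describes all boolean permutations. The Lehmer code is a bijection from $\mathfrak{S}_n$ to the integer sequences with $0\le c_i\le n-i$, because $c_i+1$ is the rank of $w(i)$ among the values not used before it. Consequently, taking the nonempty code intervals is a bijection from the boolean permutations in $\mathfrak{S}_n$ to the collections of pairwise disjoint nonempty intervals in $[n-1]$. The length of the permutation is the total size of the intervals.

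This gives the enumeration due to Fan \cite{fan} and West \cite{west}. The Fibonacci numbers are indexed by $F_1=F_2=1$.

\begin{cor}[Fan, West]\label{total}
Exactly $F_{2n-1}$ elements of $\mathfrak{S}_n$ are boolean.
\end{cor}

\begin{proof}
A collection of $m$ disjoint nonempty intervals $\{a_h,\ldots,b_h-1\}$ in $[n-1]$ is a choice of
\[
1\le a_1<b_1\le a_2<b_2\le\cdots\le a_m<b_m\le n.
\]
Adding $h-1$ to $a_h$ and $b_h$ turns this into an arbitrary $2m$-element subset of $[n-1+m]$. The sum $\sum_m\binom{n-1+m}{2m}$ equals $F_{2n-1}$, by the identity $F_{N+1}=\sum_r\binom{N-r}{r}$ with $N=2n-2$ and $r=n-1-m$.
\end{proof}

The refinement by length was proved in \cite{patt-bru} by induction. It too can be counted directly.

\begin{cor}[Tenner]\label{by length}
For $1\le k\le n-1$, the boolean elements of length $k$ in $\mathfrak{S}_n$ are counted by
\[
\sum_{m=1}^{k}\binom{k-1}{m-1}\binom{n-1-k+m}{m}.
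\]
\end{cor}

\begin{proof}
Suppose that there are $m$ nonempty code intervals. Their sizes, read from left to right, form one of the $\binom{k-1}{m-1}$ compositions of $k$ into $m$ parts. The intervals can then be interleaved with the $n-1-k$ unused letters in $\binom{n-1-k+m}{m}$ ways.
\end{proof}

Substituting $m=k+1-i$ gives the formula as it appears in \cite{patt-bru}.

\end{document}
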